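\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\title[The cardinality dichotomy for the fundamental group]{An elementary proof of the cardinality dichotomy for quotients of the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\newtheorem*{A}{Theorem \ref{main}}
\newtheorem*{B}{Theorem \ref{chains}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Po}{\mathcal{P}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Corson, which extends Shelah's theorem on fundamental groups of Peano continua to quotients by analytic normal subgroups. The proof does not appeal to the property of Baire, the Kuratowski--Ulam theorem, Mycielski's theorem, or nerves of covers. It also yields Corson's theorem on ascending chains of normal subgroups.
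\end{abstract}

\maketitle

\section{Introduction}

The size of a fundamental group depends on what happens near individual points. In a locally path connected Polish space, either all sufficiently small loops are trivial and the group is countable, or essential loops accumulate at a point and their infinite products give continuum many elements. The same is true modulo any suitably definable normal subgroup. Our purpose is to prove this from first principles, and so to obtain the main theorem of \cite{Co}:

\begin{bigtheorem}[Corson]\label{main}
Let $X$ be a connected, locally path connected Polish space, and let $N$ be one of the following subgroups of $\pi_1(X)$:
\begin{enumerate}
\item the trivial subgroup;
\item a term $\pi_1(X)^{(\alpha)}$ of the derived series, with $\alpha<\omega_1$;
\item a term $\pi_1(X)_n$ of the lower central series, with $n\in\omega$;
\item the subgroup generated by all $n$-th powers, for a fixed $n$.
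\end{enumerate}
Then $\pi_1(X)/N$ is countable or has cardinality $2^{\aleph_0}$. For compact $X$ it is finitely generated or has cardinality $2^{\aleph_0}$, and $\pi_1(X)$ is countable exactly when it is finitely presented.
\end{bigtheorem}

For compact $X$ the dichotomy in case (1) was conjectured by Mycielski and proved by Shelah \cite{Sh}, and Pawlikowski \cite{P} removed the forcing from the proof. Finite presentability is due to Cannon and Conner \cite{CC}; Dydak and Virk \cite{DV} reproved it using coarse geometry. Conner and Corson \cite{CoCo} treated first homology and noncompact spaces.

The proof in \cite{Co} develops a theory of open subgroups and of pointclasses of subgroups, and then quotes a result for each half of the dichotomy. The countable half comes from a theorem on nerves of covers \cite[Theorem 7.3]{CC}. The uncountable half comes from a lemma of \cite{P} on equivalence relations. The streamlined proofs of that lemma in \cite{CoCo} and \cite{CS} use the property of Baire, the Kuratowski--Ulam theorem and Mycielski's theorem \cite{My}. We keep the division into two halves, as well as the Cantor set of loops and the switching of one digit used by Shelah and Pawlikowski. All of the quoted results are replaced by three short direct arguments.

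In Section \ref{prelim} we treat the countable half. We factor the quotient map through a group given by an explicit presentation (Lemma \ref{factor}). This gives openness, countability, finite generation and finite presentability together, and no homotopy has to be subdivided. The cover we use is a $2$-set simple cover in the sense of \cite{CC}, and the presentation is the familiar cocycle condition from covering space theory.

In Section \ref{polish} we treat the uncountable half. A nested sets argument shows that the relevant equivalence relation is meager (Lemma \ref{meager}). It adapts the classical technique behind the property of Baire for analytic sets (see \cite{Ke}). Since it is applied to pairs, no passage to sections is needed. We then write down inequivalent points indexed by the real numbers (Lemma \ref{cuts}). This is the consequence of Mycielski's theorem that we require. We obtain it by combining Dedekind cuts with Talagrand's description of meager sets by blocks (\cite{T}, see also \cite[Section 5]{Bl}). The outcome is the dichotomy for every analytic normal subgroup (Theorem \ref{dichotomy}). A few more lines give the second theorem of \cite{Co}:

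\begin{bigtheorem}[Corson]\label{chains}
The fundamental group of a Peano continuum is not the union of a strictly increasing sequence of analytic normal subgroups.
\end{bigtheorem}

In Section \ref{pointclasses} we check that the argument also covers the more general pointclasses allowed in \cite{Co}. The results of that paper on shape kernels and free products are not considered here.

\section{Preliminaries}\label{prelim}

Throughout, $X$ is a connected, locally path connected Polish space with a fixed compatible metric and a basepoint $x$, and $\pi=\pi_1(X,x)$. Path components of open sets are open, so $X$ is path connected. The space $L_x$ of loops at $x$ is Polish under the $\sup$ metric, and in particular $\pi$ has at most $2^{\aleph_0}$ elements. We write $*$ for concatenation of paths. For $S\subseteq\pi$, the set of loops representing elements of $S$ is $\bigcup S$, and we call $S$ \textbf{open} if $\bigcup S$ is open in $L_x$.

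\begin{definition}
Let $N\unlhd\pi$. A loop $l$ based at $y\in X$ is \textbf{$N$-trivial} if $[\rho*l*\rho^{-1}]\in N$ for a path $\rho$ from $x$ to $y$. By normality the choice of $\rho$ does not matter. A subset of $X$ is \textbf{$N$-small} if every loop in it is $N$-trivial.
\end{definition}

\begin{lemma}\label{factor}
Let $N\unlhd\pi$ and suppose every point of $X$ has an $N$-small neighborhood. Then $N$ is open and $\pi/N$ is countable. If $X$ is compact then $\pi/N$ is finitely generated, and if in addition $N$ is trivial then $\pi$ is finitely presented.
\end{lemma}

\begin{proof}
For each $y\in X$ choose $r_y>0$ so that $B(y,3r_y)$ is $N$-small, and take the path component of $y$ in $B(y,r_y)$. If two of these open sets meet, their union lies in the tripled ball of larger radius and so is $N$-small. Let $\{U_i\}$ be a countable subcover, finite if $X$ is compact, with $x\in U_0$. Define
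\[
\Gamma=\bigl\langle\, \gamma_{ij}\ \ (U_i\cap U_j\neq\emptyset)\ \bigm|\ \gamma_{ij}\gamma_{jk}=\gamma_{ik}\ \ (U_i\cap U_j\cap U_k\neq\emptyset)\,\bigr\rangle .
\]
Indices may repeat, so $\gamma_{ii}=1$. We factor the quotient map $q:\pi\to\pi/N$ as
\[
\pi\xrightarrow{\ \theta\ }\Gamma\xrightarrow{\ \psi\ }\pi/N .
\]

Given $l\in L_x$, cut $[0,1]$ into consecutive closed intervals which $l$ maps into sets $U_{i_1},\dots,U_{i_n}$, and put
\[
\theta(l)=\gamma_{0i_1}\gamma_{i_1i_2}\cdots\gamma_{i_n0}.
\]
Subdividing an interval only inserts a factor $\gamma_{ii}$. Changing the label of one interval from $i$ to another admissible label $j$, between neighboring indices $a$ and $b$, has no effect either, because $\gamma_{aj}\gamma_{jb}=\gamma_{ai}\gamma_{ij}\gamma_{jb}=\gamma_{ai}\gamma_{ib}$. Passing to common refinements, we see that $\theta(l)$ depends only on $l$. The same intervals and labels serve for all loops near $l$, so $\theta$ is locally constant. A homotopy is a path in $L_x$, so $\theta$ is well defined on $\pi$. It is a homomorphism since $\gamma_{i0}\gamma_{0j}=\gamma_{ij}$ whenever $x\in U_i\cap U_j$.

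Next choose points $x_i\in U_i$ and paths $\rho_i$ from $x$ to $x_i$, with $x_0=x$ and $\rho_0$ constant. Put $\psi(\gamma_{ij})=q[\rho_i*e*\rho_j^{-1}]$, where $e$ is a path from $x_i$ to $x_j$ in $U_i\cup U_j$. This union is $N$-small, so the choice of $e$ is irrelevant. If $z\in U_i\cap U_j\cap U_k$, join $x_i,x_j,x_k$ to $z$ by paths $e_i,e_j,e_k$ in the respective sets. The choices $e_i*e_j^{-1}$, $e_j*e_k^{-1}$ and $e_i*e_k^{-1}$ then show that $\psi$ respects the relation $\gamma_{ij}\gamma_{jk}=\gamma_{ik}$.

To compute $\psi\theta[l]$, insert into the $m$-th piece of $l$ a detour to $x_{i_m}$ and back within $U_{i_m}$, for each $m$. This homotopes $l$ to a concatenation of admissible paths $e$, one for each factor of $\theta(l)$. The $\rho_i$ cancel in the product, so $\psi\theta=q$.

Thus $l\mapsto q[l]$ is locally constant and $N$ is open. Also $\pi/N$ is a quotient of $\Gamma$, which is countable, and is finitely presented if $X$ is compact. If $N$ is trivial then $\psi\theta$ is the identity, so $\pi$ is obtained from $\Gamma$ by adding one relation $\gamma_{ij}=\theta\psi(\gamma_{ij})$ for each generator.
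\end{proof}

\section{Polish Spaces}\label{polish}

A subset of a Polish space is \textbf{analytic} if it is the image $f(P)$ of a (possibly empty) Polish space $P$ under a continuous map $f$. Closed sets are analytic, and so are continuous images and finite products of analytic sets. Countable unions are handled by disjoint sums of the spaces $P$. Continuous preimages and countable intersections are handled by the closed subspaces $\{(z,p):g(z)=f(p)\}$ and $\{(p_n):f_0(p_0)=f_1(p_1)=\cdots\}$ of products. We need no other facts about analytic sets. We call $S\subseteq\pi$ \textbf{analytic} if $\bigcup S$ is.

\begin{lemma}\label{analytic}
The subgroups listed in Theorem \ref{main} are normal and analytic.
\end{lemma}

\begin{proof}
They are characteristic, hence normal. Homotopies of loops at $x$ form a Polish space, with continuous maps $h_0,h_1$ to $L_x$ giving the two ends. If $K\subseteq L_x$ is analytic, then so is the set $h_1(h_0^{-1}(K))$ of loops homotopic to a member of $K$. In particular the trivial subgroup is analytic.

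A group word in $k$ variables defines a continuous map $L_x^k\to L_x$. Hence its values, as the variables range over given analytic subsets of $\pi$, form an analytic set. There are countably many words, so an analytic set generates an analytic subgroup. This gives (4), and shows that $[G,H]$ is analytic when $G$ and $H$ are. Now (2) and (3) follow by induction, with countable intersections at limit ordinals.
\end{proof}

Recall that a set is \textbf{meager} if it is a countable union of nowhere dense sets. Let $C=\{0,1\}^\omega$. For binary words $s,t$ of equal length, the \textbf{square} $Q(s,t)$ is the set of $(\alpha,\beta)\in C\times C$ such that $\alpha$ begins with $s$ and $\beta$ begins with $t$. The squares form a basis of $C\times C$. Let $\sigma_n$ be the homeomorphism of $C\times C$ which switches the digit $\alpha(n)$ and changes nothing else. It preserves any given square once $n$ is large.

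\begin{lemma}\label{meager}
If $E\subseteq C\times C$ is analytic and $E\cap\sigma_n(E)=\emptyset$ for all large $n$, then $E$ is meager.
\end{lemma}

\begin{proof}
Write $E=f(P)$, fix a complete metric on $P$, and suppose $E$ is not meager. Since $P$ has a countable basis, the union of all open sets with meager image has meager image. Delete this union from $P$. Now $P$ is nonempty and complete, $f(P)\subseteq E$, and
\[
\text{every nonempty open subset of $P$ has somewhere dense image,}\tag{$\dagger$}
\]
because that image is not meager. In particular $f(P)$ is dense in some square. Fix $n$ such that $\sigma_n$ preserves this square and $E\cap\sigma_n(E)=\emptyset$. Then $g=\sigma_n\circ f$ also satisfies $(\dagger)$, and $g(P)$ is dense in the same square.

Call a pair $(U,V)$ of open subsets of $P$ \textbf{linked} if $f(U)$ and $g(V)$ are both dense in some nonempty open set $O$. In that case $U\cap f^{-1}(O)$ is nonempty, and the pair stays linked if we replace $U$ by any nonempty open $U'\subseteq U\cap f^{-1}(O)$. Indeed $f(U')\subseteq O$, so by $(\dagger)$ it is dense in a nonempty open subset of $O$. We may shrink $V$ in the same way.

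Starting from $(P,P)$ and shrinking the two sides in turn, we get linked pairs $(U_k,V_k)$ with $\overline{U_{k+1}}\subseteq U_k$, $\overline{V_{k+1}}\subseteq V_k$ and diameters tending to $0$. By completeness there are $p\in\bigcap_k U_k$ and $p'\in\bigcap_k V_k$. The sets $f(U_k)$ and $g(V_k)$ are at distance $0$ for every $k$, so $f(p)=g(p')$ by continuity. This point lies in $E\cap\sigma_n(E)$, a contradiction.
\end{proof}

\begin{lemma}\label{cuts}
An equivalence relation $E$ on $C$ which is meager in $C\times C$ has $2^{\aleph_0}$ classes.
\end{lemma}

\begin{proof}
Cover $E$ by nowhere dense sets $F_0\subseteq F_1\subseteq\cdots$. Recursively choose nonempty words $u_k,v_k$ of equal length such that $Q(su_k,tv_k)$ misses $F_k$ for all words $s,t$ of the same length as $u_0\cdots u_{k-1}$. To do so, go through the finitely many pairs $(s,t)$ and lengthen $u_k$ and $v_k$ as needed for each one.

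Enumerate the rationals as $c_0,c_1,\dots$. For $r\in\mathbb{R}$ let
\[
\alpha_r=w_0w_1w_2\cdots,\qquad\text{where } w_k=\begin{cases}u_k&\text{if } r<c_k,\\ v_k&\text{if } r\geq c_k.\end{cases}
\]
If $r<r'$ then $r<c_k\leq r'$ for infinitely many $k$, and $(\alpha_r,\alpha_{r'})\notin F_k$ for each such $k$. As the $F_k$ increase, $(\alpha_r,\alpha_{r'})\notin E$.
\end{proof}

We can now prove the general form of the dichotomy (compare \cite[Theorems 3.13 and 3.14]{Co}).

\begin{theorem}\label{dichotomy}
Let $N\unlhd\pi$ be analytic. Either the conclusions of Lemma \ref{factor} hold, or $\pi/N$ has cardinality $2^{\aleph_0}$ and $N$ is not open.
\end{theorem}

\begin{proof}
We may assume that some $y\in X$ has no $N$-small neighborhood. Then the path component of $y$ in $B(y,2^{-n})$ contains a loop $l_n$ which is not $N$-trivial. After conjugating by a path in that component, we may take $l_n$ to be based at $y$.

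For $\alpha\in C$ let $l^\alpha$ run through $l_n$ during $[1-2^{-n},1-2^{-n-1}]$ whenever $\alpha(n)=1$, and stay at $y$ at all other times. Since the $l_n$ shrink to $y$, this is a loop depending continuously on $\alpha$. Fix a path $\rho$ from $x$ to $y$ and let
\[
E=\{(\alpha,\beta)\in C\times C:\ [\rho*l^\alpha*(l^\beta)^{-1}*\rho^{-1}]\in N\}.
\]
This is an equivalence relation whose classes correspond to distinct elements of $\pi/N$. It is analytic, being a continuous preimage of $\bigcup N$.

Suppose that $(\alpha,\beta)$ and $\sigma_n(\alpha,\beta)=(\alpha',\beta)$ both lie in $E$. Then $(\alpha,\alpha')\in E$. The loops $l^\alpha$ and $l^{\alpha'}$ are homotopic, in some order, to $a*l_n*b$ and $a*b$ for certain loops $a,b$ at $y$. Cancelling $a$ and $b$ modulo $N$ shows that $l_n$ is $N$-trivial, which is false. Hence $E\cap\sigma_n(E)=\emptyset$ for all $n$. By Lemmas \ref{meager} and \ref{cuts}, $\pi/N$ has cardinality $2^{\aleph_0}$.

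Finally, the loops in the coset $[l_0]N$ form the preimage of $\bigcup N$ under $l\mapsto l_0^{-1}*l$, for any $l_0\in L_x$. If $N$ were open, its cosets would therefore split the separable space $L_x$ into uncountably many disjoint nonempty open sets.
\end{proof}

\begin{A}
For each of the subgroups $N$ in (1)--(4), the group $\pi/N$ is countable or has cardinality $2^{\aleph_0}$. For compact $X$ it is finitely generated or has cardinality $2^{\aleph_0}$, and $\pi$ is countable exactly when it is finitely presented.
\end{A}

\begin{proof}
By Lemma \ref{analytic} we may apply Theorem \ref{dichotomy}. For the last assertion take $N$ trivial, and note that finitely presented groups are countable.
\end{proof}

The statement about chains follows by letting the subgroup vary with $n$.

\begin{B}
If $X$ is compact, then $\pi$ is not the union of analytic normal subgroups $N_0\subsetneq N_1\subsetneq\cdots$.
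\end{B}

\begin{proof}
Suppose it is. We claim that each $y\in X$ has a neighborhood which is $N_k$-small for some $k$. If not, run the proof of Theorem \ref{dichotomy} with $l_n$ chosen not $N_n$-trivial, and let $E_k$ be the relation defined by $N_k$. Then $E_k\cap\sigma_n(E_k)=\emptyset$ for $n\geq k$, so $E_k$ is meager by Lemma \ref{meager}. Thus $\bigcup_kE_k=C\times C$ is a meager equivalence relation with one class, contrary to Lemma \ref{cuts}.

By compactness a single $k$ works for all $y$, so $\pi/N_k$ is finitely generated by Lemma \ref{factor}. Representatives of the generators lie in some $N_m$ with $m\geq k$. Then $N_m=\pi$, a contradiction.
\end{proof}

\begin{remark}
One can avoid meager sets altogether at the price of quoting a deeper result. Silver \cite{Si} proved that for every analytic family $\mathcal{A}$ of infinite subsets of $\omega$ there is an infinite $M\subseteq\omega$ whose infinite subsets lie all inside or all outside $\mathcal{A}$. Identify subsets of $\omega$ with points of $C$, and let $E$ be as in the proof of Theorem \ref{dichotomy}. For $S=\{n_0<n_1<\cdots\}$ put $S_j=\{n_j,n_{j+2},n_{j+4},\dots\}$, and apply Silver's theorem to $\mathcal{A}=\{S:(S_0,S_1)\in E\}$.

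In the first case $M_0$, $M_1$ and $M_2$ are equivalent, which is impossible because $M_0$ and $M_2$ differ in exactly one digit. So any two infinite subsets of $M$ whose elements alternate are inequivalent. Label the nodes of the binary tree by the elements of $M$ in increasing order, level by level and from left to right. The labels along two distinct branches agree on an initial segment, which cancels modulo $N$, and alternate afterwards. Hence the branches give $2^{\aleph_0}$ elements of $\pi/N$.
\end{remark}

\section{Nice Pointclasses}\label{pointclasses}

In \cite{Co}, Theorems \ref{chains} and \ref{dichotomy} are stated for normal subgroups $N$ such that $\bigcup N$ belongs to a nice pointclass $\Po$ with the property of Baire. We need only two of the conditions imposed there: $\Po$ is closed under continuous preimages between Polish spaces, and each member of $\Po$ differs from an open set by a meager set.

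Analyticity entered our proofs of these two theorems only through Lemma \ref{meager}. The first condition puts the relations $E$ and $E_k$ in $\Po$. The second gives Lemma \ref{meager} for every $E\in\Po$. Indeed, if $E$ is not meager then it is comeager in some square. For large $n$ the set $\sigma_n(E)$ is comeager in the same square, so it meets $E$ by the Baire category theorem. Both theorems therefore hold with $\Po$ in place of the analytic sets.

\begin{thebibliography}{CoCo}

\bibitem[Bl]{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem[CC]{CC} J. W. Cannon and G. R. Conner, \emph{On the fundamental groups of one-dimensional spaces}, Topology Appl. \textbf{153} (2006), 2648--2672.

\bibitem[CoCo]{CoCo} G. R. Conner and S. M. Corson, \emph{On the first homology of Peano continua}, Fund. Math. \textbf{232} (2016), 41--48.

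\bibitem[Co]{Co} S. M. Corson, \emph{On definable subgroups of the fundamental group}, arXiv:1610.00145.

\bibitem[CS]{CS} S. M. Corson and S. Shelah, \emph{Deeply concatenable subgroups might never be free}, arXiv:1804.05538.

\bibitem[DV]{DV} J. Dydak and \v{Z}. Virk, \emph{Fundamental groups of Peano continua}, arXiv:0903.3154.

\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[My]{My} J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. \textbf{55} (1964), 139--147.

\bibitem[P]{P} J. Pawlikowski, \emph{The fundamental group of a compact metric space}, Proc. Amer. Math. Soc. \textbf{126} (1998), 3083--3087.

\bibitem[Sh]{Sh} S. Shelah, \emph{Can the fundamental (homotopy) group of a space be the rationals?}, Proc. Amer. Math. Soc. \textbf{103} (1988), 627--632.

\bibitem[Si]{Si} J. Silver, \emph{Every analytic set is Ramsey}, J. Symbolic Logic \textbf{35} (1970), 60--64.

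\bibitem[T]{T} M. Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. \textbf{67} (1980), 13--43.

\end{thebibliography}

\end{document}
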